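\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maint}{Main Theorem}
\newtheorem*{mainc}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\below}{\preccurlyeq}

\begin{document}

\title{Helly groups are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational group $\R$ consists of the homeomorphisms of the Cantor set computed by finite asynchronous transducers. Belk, Bleak and Matucci proved that it contains all hyperbolic groups. We show that it contains all Helly groups, all systolic groups, and all uniform lattices in automorphism groups of locally finite buildings. In particular, Artin groups of type FC, Artin groups of large type, and weak Garside groups of finite type embed in $\R$. The same holds for commensurators of uniform lattices in these geometries. The proof uses local rules of descent toward a vertex whose trajectories interleave. Such a rule codes the horofunction compactification by a regular set of infinite words, on which the group acts by transducers.
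\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
A homeomorphism of $\{0,1\}^\omega$ is \emph{rational} if it is computed by a machine with finitely many states, which reads its input once and writes a finite word after each letter. These homeomorphisms form the \emph{rational group} $\R$ of Grigorchuk, Nekrashevych and Sushchanskii \cite{GNS}. We call a group \emph{rational} if it embeds in $\R$. Automaton groups and Thompson's groups are rational \cite{GNS}, and so is the Brin--Thompson group $2V$ \cite{BB}.

Belk, Bleak and Matucci \cite{BBM} showed that hyperbolic groups are rational, by studying their actions on horofunction boundaries. This later became an ingredient in the proof of the Boone--Higman conjecture for hyperbolic groups \cite{BBMZ}. It leads to the problem of deciding which nonpositively curved groups are rational. The closest work known to us is the recent preprint \cite{Cont}. It obtains rational embeddings from \emph{continuous} automatic structures, and constructs such structures for, among others, Baumslag--Solitar groups and Artin groups of spherical type.

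We solve the problem for three of the main classes of combinatorial nonpositive curvature. A group is \emph{Helly} (resp.\ \emph{weakly systolic}) if it acts geometrically on a locally finite Helly (resp.\ weakly systolic) graph. These graphs are defined in Section~\ref{s:Helly}. Systolic groups are weakly systolic.

\begin{maint}
Helly groups, weakly systolic groups, and uniform lattices in automorphism groups of locally finite buildings embed in the rational group.
\end{maint}

To our knowledge this was open for each of the three classes. Hyperbolic groups, cocompactly cubulated groups and spherical Artin groups are all Helly \cite{CCGHO,HO}, so the first case alone contains the embedding theorem of \cite{BBM} and the Artin case of \cite{Cont}. The buildings may have any Coxeter type.

We do not prove that all automatic groups, or all CAT(0) groups, are rational. Our argument needs more than the fellow traveller property, for a reason explained in Section~\ref{s:sketch}.

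\subsection{Consequences of the Main Theorem}
The first five items below combine the Main Theorem with known constructions. The last one comes from its proof.

\begin{mainc}
The following groups embed in $\R$.
\begin{enumerate}
\item Artin groups of type FC, and weak Garside groups of finite type.
\item Artin groups of large type.
\item Groups with a finite C(6) or C(4)-T(4) presentation.
\item Finitely generated groups that are hyperbolic relative to finitely many Helly subgroups.
\item The infinite finitely presented simple Kazhdan groups of Titz Mite and Witzel.
\item The commensurator in $\Aut(X)$ of a uniform lattice, where $X$ is a locally finite Helly graph, weakly systolic graph, or building.
\end{enumerate}
\end{mainc}

\subsection{Details and comments on items in Corollary}
\hfill

\medskip\noindent
(1) These groups are Helly by a theorem of Huang and Osajda \cite{HO}. They include the fundamental groups of complexified finite simplicial arrangement complements and the braid groups of well-generated complex reflection groups.

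\medskip\noindent
(2) Artin groups of large type are systolic \cite{HOlarge}.

\medskip\noindent
(3) Finitely presented C(6) groups are systolic (a result of Wise, see \cite{OPry}), and finitely presented C(4)-T(4) groups are Helly \cite{CCGHO}.

\medskip\noindent
(4) Such groups are Helly by \cite{OV}.

\medskip\noindent
(5) The groups in \cite{TMW} are uniform lattices on buildings of type $\widetilde C_2$. Having no proper subgroups of finite index, they cannot act nontrivially on a locally finite rooted tree. Thus the asynchronous group $\R$ cannot be replaced in the Main Theorem by the group of finite-state tree automorphisms.

\medskip\noindent
(6) This follows from Theorem~\ref{t:rational} together with Propositions~\ref{p:Helly}, \ref{p:systolic} and~\ref{p:building}. The commensurator need not be finitely generated or discrete.

\subsection{Sketch of the proof of the main result}
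\label{s:sketch}
In an automatic group, a finite automaton can check that two normal forms differ by a generator. It may be unable to produce one from the other, because the first letter of the output can depend on the last letter of the input. A transducer has to commit itself after looking boundedly far ahead. Hyperbolicity gives a natural reason why this is enough: geodesics toward a distant point come together. In our graphs they may stay parallel forever.

We replace convergence by an order property. Consider a Helly graph. Given a target vertex $y$, there is a canonical way to descend from a clique to a clique one step closer to $y$. Two descents starting near each other \emph{interleave}: after a bounded delay, each lies on geodesics from the other to $y$. Consequently, a bounded portion of one descent determines the function $d(\cdot,y)$, up to a constant, on a ball around its starting point. In particular it determines the next step of every nearby descent. This is the look-ahead that the transducer needs. The same fact shows that descents are recognized locally.

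The descents themselves are known. In Helly graphs they are the normal clique-paths of Chalopin, Chepoi, Genevois, Hirai and Osajda \cite{CCGHO}. In systolic complexes they are the directed geodesics of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. In buildings they come from Garside shadows \cite{DDH,DH}. Monotonicity properties of this kind are a standard route to fellow travelling, see for instance \cite{JS,OPrz}. Our point is that they also give bounded look-ahead. The use of horofunctions follows \cite{BBM}, and we turn paths into words as in \cite{Swi}.

\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes notation for horofunctions and transducers. Section~\ref{s:descent} defines descent rules and shows that they give rational actions. Such rules are constructed for Helly and weakly systolic graphs in Section~\ref{s:Helly}, and for buildings in Section~\ref{s:buildings}.

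\section{Preliminaries}
\label{s:prelim}

\subsection{Graphs and horofunctions}
Throughout, $X$ is a connected, locally finite simplicial graph. We identify it with its vertex set and write $d$ for the path metric. A \emph{clique} is a nonempty set of pairwise adjacent vertices. For sets of vertices $A,B$, the number $d(A,B)$ is the least distance between their elements, and $N_r(A)=\{v: d(v,A)\le r\}$. An action on $X$ is \emph{geometric} if it has finitely many orbits of vertices and finite vertex stabilizers.

For a vertex $y$ put $f_y=d(\cdot,y)$. A clique $\sigma$ is \emph{$y$-level} if $f_y$ is constant on it. We then write $f_y(\sigma)$ for this constant. For $y$-level cliques $\sigma,\tau$ we write $\tau\below_y\sigma$ if
\[
d(u,v)=f_y(\sigma)-f_y(\tau)\qquad\text{for all } u\in\sigma,\ v\in\tau .
\]
That is, each vertex of $\tau$ lies on a geodesic from each vertex of $\sigma$ to $y$. The relation $\below_y$ is transitive by the triangle inequality, and it persists when either clique is replaced by a smaller one. It is reflexive only on single vertices.

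Fix a base vertex $o$ and put $h_y=f_y-f_y(o)$. The map $y\mapsto h_y$ is injective, since $y$ is the unique minimum of $h_y$. The closure of its image in $\mathbb Z^X$ is the \emph{horofunction compactification} $\overline X$. The group $\Aut(X)$ acts on $\overline X$ by homeomorphisms, via
\[
(gh)(v)=h(g^{-1}v)-h(g^{-1}o).
\]
We have $gh_y=h_{gy}$, so this action is faithful.

\subsection{Transducers}
Let $\A,\mathcal B$ be finite alphabets. A \emph{transducer} has a finite set of states, one of them initial. To a state and a letter of $\A$ it assigns a new state and a finite, possibly empty, word over $\mathcal B$. A map from a subset of $\A^\omega$ to $\mathcal B^\omega$ is \emph{rational} if some transducer computes it. Rational maps are continuous and are closed under composition. The rational homeomorphisms of $\{0,1\}^\omega$ form the group $\R$ \cite{GNS}.

A transducer has \emph{bounded delay} if, for some $N$, it writes nothing on reading the first $N$ letters and exactly one letter on reading each later one. We call $\Lang\subseteq\A^\omega$ \emph{regular} if it is the set of infinite words that can be read from the initial state of a finite deterministic automaton in which every state has an outgoing edge.

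The next lemma is the usual change of alphabet, compare \cite{GNS,BBM}.

\begin{lemma}
\label{l:binary}
Suppose a group $\Lambda$ acts faithfully on a regular set $\Lang$, and each element acts by a transducer of bounded delay. Then $\Lambda$ embeds in $\R$.
\end{lemma}

\begin{proof}
Regard $\Lang^+=\Lang\times\{0,1\}^\omega$ as a set of words over $\A\times\{0,1\}$, and let $\Lambda$ act on the first coordinate. This action is faithful. It is rational, since a transducer of delay $N$ can store the last $N$ bits it has read.

The set $\Lang^+$ is read by a deterministic automaton in which every state has at least two outgoing edges. At a state with $m$ outgoing edges, encode them by the words $0,10,\dots,1^{m-2}0,1^{m-1}$. Every infinite binary word begins with exactly one of these. Replacing successive edges by their codes therefore gives a bijection $\beta\colon\Lang^+\to\{0,1\}^\omega$. Both $\beta$ and $\beta^{-1}$ are rational: one only has to remember the current state of the automaton and a part of a code word. Conjugation by $\beta$ embeds $\Lambda$ in $\R$.
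\end{proof}

\section{Descent rules and rational actions}
\label{s:descent}

\subsection{Basic properties of descent rules}

\begin{definition}
\label{d:rule}
Let $\Lambda\le\Aut(X)$, and let $\C$ be a $\Lambda$-invariant family of cliques containing all single vertices. A \emph{descent rule} for $\Lambda$ assigns to each vertex $y$ a self-map $\Phi_y$ of the set of $y$-level members of $\C$. We require that $\Phi_{gy}(g\sigma)=g\Phi_y(\sigma)$ for $g\in\Lambda$, and that the following hold for some integer $K\ge1$ and all $y$-level $\sigma,\tau\in\C$.
\begin{enumerate}
\item[(D1)] $\Phi_y\{y\}=\{y\}$. If $\sigma\ne\{y\}$, then $\Phi_y\sigma\below_y\sigma$ and
\[
1\le f_y(\sigma)-f_y(\Phi_y\sigma)\le K.
\]
\item[(D2)] If $f_y-f_{y'}$ is constant on $N_K(\sigma)$, then $\Phi_y\sigma=\Phi_{y'}\sigma$.
\item[(D3)] If $d(\sigma,\tau)\le1$, then $\Phi_y^{k+K}\sigma\below_y\Phi_y^k\tau$ for all $k\ge0$.
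\end{enumerate}
\end{definition}

For the rest of this section we fix a descent rule, and all cliques belong to $\C$. By (D1), for $j\ge1$ we have $\Phi_y^j\sigma\below_y\sigma$, and the values of $f_y$ on these two cliques differ by at most $jK$.

\begin{lemma}
\label{l:interleave}
Let $r\ge1$ be an integer, and let $\sigma,\tau$ be $y$-level cliques with $d(\sigma,\tau)\le r$. Then for all $k\ge0$
\begin{enumerate}
\item $\Phi_y^{k+rK}\sigma\below_y\Phi_y^k\tau$;
\item $\Phi_y^k\tau\subseteq N_{3rK^2}(\Phi_y^k\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a sequence $\sigma=\rho_0,\rho_1,\dots,\rho_r=\tau$ with $d(\rho_i,\rho_{i+1})\le1$ whose intermediate terms are single vertices. All its terms are $y$-level. Applying (D3) $r$ times gives (1).

Using (1) in both directions we get
\[
\Phi_y^{k+2rK}\tau\below_y\Phi_y^{k+rK}\sigma\below_y\Phi_y^k\tau .
\]
The values of $f_y$ on the outer terms differ by at most $2rK^2$. So a vertex $z$ of the middle term is within $2rK^2$ of every vertex of $\Phi_y^k\tau$. It is also within $rK^2$ of $\Phi_y^k\sigma$, which proves (2).
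\end{proof}

The next lemma is the key observation. A single later clique of a descent determines the distance function near its start.

\begin{lemma}
\label{l:focus}
Let $r\ge1$ be an integer, and let $\sigma$ be both $y$-level and $y'$-level. If $\Phi_y^{rK}\sigma=\Phi_{y'}^{rK}\sigma$, then $f_y-f_{y'}$ is constant on $N_r(\sigma)$.
\end{lemma}

\begin{proof}
Pick $z\in\Phi_y^{rK}\sigma$ and let $v\in N_r(\sigma)$. Apply Lemma~\ref{l:interleave}(1) with $\tau=\{v\}$ and $k=0$, once for $y$ and once for $y'$. We obtain
\[
f_y(v)=d(v,z)+f_y(z),\qquad f_{y'}(v)=d(v,z)+f_{y'}(z).
\]
Thus $f_y(v)-f_{y'}(v)$ does not depend on $v$.
\end{proof}

\subsection{Coding the horofunction compactification}
Call a sequence of cliques $(\sigma_0,\dots,\sigma_n)$ \emph{admissible} if there is a vertex $y$, a \emph{target} of the sequence, such that $\sigma_0$ is $y$-level and $\sigma_k=\Phi_y^k\sigma_0$ for all $k\le n$. Admissibility is $\Lambda$-invariant and passes to blocks of consecutive terms. Every admissible sequence can be extended to the right. Put $M=2K^2+1$.

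\begin{lemma}
\label{l:local}
Let $n\ge M$. A sequence $(\sigma_0,\dots,\sigma_n)$ is admissible if and only if all its blocks of $M+1$ consecutive terms are admissible.
\end{lemma}

\begin{proof}
Suppose the blocks are admissible. We induct on $n$, the case $n=M$ being trivial. For $n>M$, the sequence $(\sigma_1,\dots,\sigma_n)$ has a target $y$ by induction. Let $y'$ be a target of $(\sigma_0,\dots,\sigma_M)$. Then
\[
\Phi_y^{2K^2}\sigma_1=\sigma_M=\Phi_{y'}^{2K^2}\sigma_1 .
\]
By Lemma~\ref{l:focus}, the function $f_y-f_{y'}$ is constant on $N_{2K}(\sigma_1)$. This set contains $N_K(\sigma_0)$ by (D1). Hence $\sigma_0$ is $y$-level, and (D2) gives $\Phi_y\sigma_0=\Phi_{y'}\sigma_0=\sigma_1$. So $y$ is a target of the whole sequence.
\end{proof}

Let $\Omega$ be the set of infinite sequences $(\sigma_k)_{k\ge0}$ with $\sigma_0=\{o\}$ all of whose initial segments are admissible. We have $\sigma_k\subseteq N_{kK}(o)$, so $\Omega$ is compact in the product topology. The sequences $\omega_y=(\Phi_y^k\{o\})_{k\ge0}$, for $y\in X$, are dense in $\Omega$.

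\begin{lemma}
\label{l:homeo}
The map $h_y\mapsto\omega_y$ extends to a homeomorphism $\overline X\to\Omega$.
\end{lemma}

\begin{proof}
If $\omega_y$ and $\omega_{y'}$ agree in position $rK$, then $h_y=h_{y'}$ on $N_r(o)$ by Lemma~\ref{l:focus}. Conversely, if $h_y=h_{y'}$ on $N_{kK}(o)$, then (D2) shows inductively that $\omega_y$ and $\omega_{y'}$ agree in positions $0,\dots,k$. So the map is a bijection between dense subsets of two compact spaces which is uniformly continuous in both directions.
\end{proof}

Now suppose that a subgroup $G\le\Lambda$ acts geometrically on $X$. Choose a finite set $\T\ni\{o\}$ of representatives of the $G$-orbits in $\C$. For each $\sigma\in\C$ choose $a(\sigma)\in G$ with $a(\sigma)^{-1}\sigma\in\T$. Given $(\sigma_k)\in\Omega$, define \emph{frames} $g_k\in G$ and \emph{letters} $x_k\in\C$ by
\begin{equation}
\label{e:code}
g_0=1,\qquad x_{k+1}=g_k^{-1}\sigma_{k+1},\qquad g_{k+1}=g_k\,a(x_{k+1}).
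\end{equation}
Then $g_k^{-1}\sigma_k\in\T$ for all $k$. So all letters lie in the finite set $\A$ of cliques that are contained in $N_K(\tau)$ for some $\tau\in\T$. We call $x_1x_2\cdots$ the \emph{code} of $(\sigma_k)$. For $j\ge1$ we have
\begin{equation}
\label{e:decode}
g_k^{-1}\sigma_{k+j}=a(x_{k+1})\cdots a(x_{k+j-1})\,x_{k+j}.
\end{equation}
Taking $k=0$, we see that the code determines the sequence. Hence coding is a homeomorphism from $\Omega$ onto a set $\Lang\subseteq\A^\omega$.

\begin{lemma}
\label{l:regular}
The set $\Lang$ is regular.
\end{lemma}

\begin{proof}
Any word over $\A$ defines a sequence of cliques starting with $\{o\}$, by \eqref{e:decode} with $k=0$. For $n>M$, formula \eqref{e:decode} shows that the block $(\sigma_{n-M},\dots,\sigma_n)$ is determined up to the action of $G$ by the letters $x_{n-M},\dots,x_n$. By Lemma~\ref{l:local}, an automaton can therefore check admissibility by remembering the last $M$ letters, or the whole word while it is shorter than that. Every reachable state has an outgoing edge, because admissible sequences can be extended.
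\end{proof}

\subsection{The action is rational}

\begin{theorem}
\label{t:rational}
Suppose that $\Lambda\le\Aut(X)$ has a descent rule, and that it commensurates a subgroup $G\le\Lambda$ acting geometrically on $X$. Then, under the homeomorphism $\overline X\cong\Lang$, every element of $\Lambda$ acts by a transducer of bounded delay. In particular, $\Lambda$ embeds in $\R$.
\end{theorem}

\begin{proof}
Fix $c\in\Lambda$ and put
\[
r=\max\{1,d(o,c^{-1}o)\},\qquad D=3rK^2,\qquad N=(D+K)K .
\]
Let $\sigma,\tau$ be $y$-level cliques with $\tau\subseteq N_D(\sigma)$. We claim that $\Phi_y\tau$ depends only on the triple $(\tau,\sigma,\Phi_y^N\sigma)$, and not otherwise on $y$. Indeed, suppose $y'$ gives the same triple. By Lemma~\ref{l:focus}, the function $f_y-f_{y'}$ is constant on $N_{D+K}(\sigma)\supseteq N_K(\tau)$, and (D2) applies. So there is a partially defined $G$-equivariant function $\Theta$ with
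\begin{equation}
\label{e:theta}
\Phi_y\tau=\Theta(\tau,\sigma,\Phi_y^N\sigma).
\end{equation}

For a vertex $y$, put $\sigma_k=\Phi_y^k\{o\}$ and $\tau_k=\Phi_y^k\{c^{-1}o\}$. Then $\omega_y=(\sigma_k)$, and $\omega_{cy}=(c\tau_k)$ by equivariance. Lemma~\ref{l:interleave}(2) gives $\tau_k\subseteq N_D(\sigma_k)$. Let $g_k,x_k$ be the frames and letters of $\omega_y$, and let $g'_k,x'_k$ be those of $\omega_{cy}$. Define
\[
e_k=(g'_k)^{-1}c\,g_k,\qquad \bar\sigma_k=g_k^{-1}\sigma_k,\qquad \bar\tau_k=g_k^{-1}\tau_k .
\]

The triples $(e_k,\bar\sigma_k,\bar\tau_k)$ range over a finite set independent of $y$ and $k$. To see this, note that $\bar\sigma_k\in\T$ and $\bar\tau_k\subseteq N_D(\bar\sigma_k)$, which leaves finitely many possibilities for these two cliques. Moreover, $e_k\in GcG$ and $e_k\bar\tau_k\in\T$. Since $c$ commensurates $G$, the set $GcG$ is a finite union of cosets $Gc_i$. Since $G$ acts with finite stabilizers, each of these cosets has only finitely many elements taking a given clique into $\T$.

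The initial triple is $(c,\{o\},\{c^{-1}o\})$. Suppose we know the $k$-th triple and the letters $x_{k+1},\dots,x_{k+N}$. By \eqref{e:decode} and \eqref{e:theta} we then know the clique
\[
\rho:=g_k^{-1}\tau_{k+1}
=\Theta\bigl(\bar\tau_k,\ \bar\sigma_k,\ a(x_{k+1})\cdots a(x_{k+N-1})\,x_{k+N}\bigr).
\]
By \eqref{e:code}, the next output letter and the next triple are given by
\begin{align*}
x'_{k+1}&=e_k\rho, & e_{k+1}&=a(x'_{k+1})^{-1}\,e_k\,a(x_{k+1}),\\
\bar\sigma_{k+1}&=a(x_{k+1})^{-1}x_{k+1}, & \bar\tau_{k+1}&=a(x_{k+1})^{-1}\rho .
\end{align*}
These formulas define a transducer of delay $N-1$. Its state consists of a triple and a queue of at most $N-1$ letters. For every $y$ it transforms the code of $\omega_y$ into the code of $\omega_{cy}$.

Every finite prefix of a word in $\Lang$ is a prefix of the code of some $\omega_y$. Hence the transducer defines a continuous map on all of $\Lang$. This map agrees with $c$ on a dense subset, and so everywhere. The last assertion follows from Lemmas~\ref{l:regular} and~\ref{l:binary}, because $\Lambda$ acts faithfully on $\overline X$.
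\end{proof}

\section{Helly and systolic groups are rational}
\label{s:Helly}

\subsection{Rules of step one}
In this section $\C$ is the family of all cliques, and we always set $\Phi_y\{y\}=\{y\}$. One criterion covers both classes of graphs.

\begin{lemma}
\label{l:stepone}
Suppose we are given, equivariantly for $\Aut(X)$, a clique $\Phi_y\sigma$ for every vertex $y$ and every $y$-level clique $\sigma\ne\{y\}$. Assume that:
\begin{enumerate}
\item $\sigma\cup\Phi_y\sigma$ is a clique, and $f_y$ equals $f_y(\sigma)-1$ on $\Phi_y\sigma$;
\item $\Phi_y\sigma$ depends only on $\sigma$ and the restriction of $f_y-f_y(\sigma)$ to $N_1(\sigma)$;
\item if $\sigma\subseteq\tau$ are $y$-level, then $\Phi_y^2\sigma\subseteq\Phi_y^2\tau$;
\item if $v,w$ are adjacent and $f_y(w)<f_y(v)$, then $\Phi_y\{v\}\cup\{w\}$ is a clique.
\end{enumerate}
Then $\Phi$ is a descent rule for $\Aut(X)$, with $K=10$.
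\end{lemma}

\begin{proof}
Condition (D1) follows from (1). Condition (D2) follows from (2), since $\sigma=\{y\}$ exactly when $f_y-f_y(\sigma)$ takes no negative value on $N_1(\sigma)$.

For (D3), fix $y$ and omit it from the notation. Write $\sigma\xrightarrow{m}\tau$ if $\Phi^{k+m}\sigma\below\Phi^k\tau$ for all $k\ge0$. This relation persists when $m$ is increased, and the labels add when arrows are composed.

Suppose first that $\rho=\sigma\cup\tau$ is a level clique. For even $j$, assumption (3) gives $\Phi^{j+2}\sigma\subseteq\Phi^{j+2}\rho$ and $\Phi^j\tau\subseteq\Phi^j\rho$. Since $\Phi^{j+2}\rho\below\Phi^j\rho$, we obtain $\Phi^{j+2}\sigma\below\Phi^j\tau$. For even $k$ this yields
\[
\Phi^{k+3}\sigma\below\Phi^{k+2}\sigma\below\Phi^k\tau,
\]
and for odd $k$ it yields
\[
\Phi^{k+3}\sigma\below\Phi^{k+1}\tau\below\Phi^k\tau .
\]
Thus $\sigma\xrightarrow{3}\tau$.

Next let $v,w$ be vertices with $d(v,w)\le1$. If $f(v)=f(w)$, the previous paragraph applies to them. If $f(w)<f(v)$, then by (4) it applies to $\Phi\{v\}$ and $\{w\}$, in either order. This gives $\{v\}\xrightarrow{4}\{w\}$ and $\{w\}\xrightarrow{3}\{v\}$. So $\{v\}\xrightarrow{4}\{w\}$ in every case.

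Finally, if $\sigma,\tau$ are level cliques with $d(\sigma,\tau)\le1$, choose $v\in\sigma$ and $w\in\tau$ with $d(v,w)\le 1$. Then $\sigma\xrightarrow{3}\{v\}\xrightarrow{4}\{w\}\xrightarrow{3}\tau$.
\end{proof}

\subsection{Helly graphs}
The graph $X$ is \emph{Helly} if balls that meet pairwise always have a vertex in common. The rule below is the imprint operation of \cite{CCGHO}. We include the short verification of the properties we need.

\begin{prop}
\label{p:Helly}
If $X$ is Helly, then $\Aut(X)$ has a descent rule.
\end{prop}

\begin{proof}
For a $y$-level clique $\sigma$ with $n=f_y(\sigma)\ge1$, put
\[
R_y(\sigma)=N_n(y)\cap\bigcap_{u\in\sigma}N_1(u),\qquad
\Phi_y\sigma=N_{n-1}(y)\cap\bigcap_{w\in R_y(\sigma)}N_1(w).
\]
The balls $N_1(w)$ with $w\in R_y(\sigma)$ all contain $\sigma$, and each of them meets $N_{n-1}(y)$. By the Helly property, $\Phi_y\sigma$ is nonempty.

Since $\sigma\subseteq R_y(\sigma)$, every vertex of $\Phi_y\sigma$ is adjacent to all of $\sigma$. It is therefore at distance exactly $n-1$ from $y$, and it belongs to $R_y(\sigma)$. The latter fact shows that $\Phi_y\sigma$ is a clique. This proves assumption (1) of Lemma~\ref{l:stepone}. Equivariance and assumption (2) are clear from the formulas.

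If $\sigma\subseteq\tau$, then $R_y(\tau)\subseteq R_y(\sigma)$, so $\Phi_y\sigma\subseteq\Phi_y\tau$. This gives (3). In (4), the vertex $w$ lies in $R_y(\{v\})$, so it is within distance $1$ of every vertex of $\Phi_y\{v\}$.
\end{proof}

\subsection{Weakly systolic graphs}
For a $y$-level clique $\sigma\ne\{y\}$, let $\pi_y\sigma$ be the set of vertices that are adjacent to all of $\sigma$ and are closer to $y$. The graph $X$ is \emph{weakly systolic} if $\pi_y\sigma$ is a clique, in particular nonempty, for all such $y$ and $\sigma$ \cite{Osa,CO}. The $1$-skeleton of a systolic complex has this property, by the Projection Lemma in \cite[Section~7]{JS}.

\begin{prop}
\label{p:systolic}
If $X$ is weakly systolic, then $\Aut(X)$ has a descent rule.
\end{prop}

\begin{proof}
Take $\Phi_y=\pi_y$. Equivariance and assumptions (1) and (2) of Lemma~\ref{l:stepone} are immediate. The map $\pi_y$ reverses inclusions, so its square preserves them, which is (3). In (4) we have $w\in\pi_y\{v\}$.
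\end{proof}

\subsection{Finite kernels}
A geometric action may have a finite kernel. We remove it by adding leaves.

\begin{theorem}
\label{t:Helly}
Helly groups and weakly systolic groups embed in $\R$.
\end{theorem}

\begin{proof}
Let $G$ act geometrically on $X$. For each $g\in G$ attach a new vertex, a \emph{leaf}, by a single edge to $go$. The resulting graph $X^+$ is locally finite, and $G$ acts on it geometrically and faithfully. For a leaf $v$ let $\bar v$ be its neighbour, and for $v\in X$ let $\bar v=v$.

Suppose $X$ is Helly, and consider pairwise intersecting balls in $X^+$. If one has radius $0$, its centre lies in all of them. Otherwise each meets $X$ in a ball of $X$, and contains $\bar v$ whenever it contains $v$. These balls of $X$ intersect pairwise, so they have a common vertex. Thus $X^+$ is Helly.

Suppose $X$ is weakly systolic, and let $\sigma\ne\{y\}$ be a $y$-level clique of $X^+$. If $\sigma$ contains a leaf $v$, then $\sigma=\{v\}$ and $\pi_y\sigma=\{\bar v\}$. If $\sigma=\{\bar y\}$, then $\pi_y\sigma=\{y\}$. In the remaining case, $\pi_y\sigma$ equals the clique $\pi_{\bar y}\sigma$ computed in $X$. Thus $X^+$ is weakly systolic.

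In either case, Proposition~\ref{p:Helly} or~\ref{p:systolic} gives a descent rule on $X^+$. Apply Theorem~\ref{t:rational} with $\Lambda=G$.
\end{proof}

\section{Lattices in buildings are rational}
\label{s:buildings}

\subsection{Garside shadows}
Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. We write $u\le w$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. In that case $u$ is a \emph{prefix} and $u^{-1}w$ is a \emph{suffix} of $w$. Every subset of $W$ with an upper bound for $\le$ has a least upper bound, its \emph{join}. A \emph{Garside shadow} is a subset of $W$ that contains $S$ and is closed under suffixes and under joins of bounded subsets.

\begin{theorem}[\cite{DDH,DH}]
Every Coxeter system with $S$ finite has a finite Garside shadow.
\end{theorem}

Let $B$ be the intersection of all Garside shadows. It is a finite Garside shadow, invariant under diagram automorphisms. For $w\in W$ let $p(w)$ be the join of the prefixes of $w$ that belong to $B$. Then $p(w)$ is the greatest such prefix. In particular, $p(w)\ne1$ if $w\ne1$.

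\subsection{A descent rule for chambers}
Let $X$ be the chamber graph of a locally finite building of type $(W,S)$, with Weyl distance $\delta$. Thus $d=\ell\circ\delta$. In this section $\Aut(X)$ denotes the automorphism group of the building, whose elements may permute types by diagram automorphisms. We take $\C$ to be the family of single chambers, and omit braces.

We use two standard facts, see \cite{AB}. First, any two chambers $c,y$ lie in an apartment, and apartments are convex. Hence $x\mapsto\delta(c,x)$ is an order-reversing bijection from $\{x: x\below_y c\}$ onto the set of prefixes of $\delta(c,y)$. For $x'\below_y x\below_y c$ we also have $\delta(c,x')=\delta(c,x)\delta(x,x')$. Second, each panel contains a unique chamber nearest to $y$.

\begin{prop}
\label{p:building}
The group $\Aut(X)$ has a descent rule.
\end{prop}

\begin{proof}
Let $\Phi_yc$ be the chamber $x\below_yc$ with $\delta(c,x)=p(\delta(c,y))$. This is equivariant, and satisfies (D1) with $K=\max\{1,\max_{b\in B}\ell(b)\}$. The chamber $\Phi_yc$ is the farthest from $c$ among all chambers $x$ with $\delta(c,x)\in B$ and $f_y(c)-f_y(x)=d(c,x)$. This description proves (D2).

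Fix $y$ and omit it from the notation. We claim that if $c'\below c$ and $d(c,c')=1$, then
\begin{equation}
\label{e:mono}
\Phi c'\below\Phi c\below c' .
\end{equation}
Put $s=\delta(c,c')\in S$ and $w'=\delta(c',y)$, so that $w=\delta(c,y)=sw'$. Since $s\in B$ and $s\le w$, we have $s\le p(w)$. This is the second relation in \eqref{e:mono}. Write $p(w)=sb$. Then $b$ is a suffix of $p(w)$, so $b\in B$, and $b\le w'$. Therefore $b\le p(w')$, and
\[
\delta(c,\Phi c)=sb\le s\,p(w')=\delta(c,\Phi c').
\]
This proves the claim. Applying it along a geodesic, we see that $\Phi$ preserves the relation $\below$.

Now let $d(c,c')\le1$. Choose a panel containing both chambers, and let $q$ be its chamber nearest to $y$. Then $q\below c$ and $q\below c'$. We have $\Phi c\below q$, by \eqref{e:mono} if $c\ne q$ and by (D1) if $c=q$. So $\Phi c\below c'$. Since $\Phi$ preserves $\below$, we conclude that
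\[
\Phi^{k+K}c\below\Phi^{k+1}c\below\Phi^kc'\qquad\text{for all }k\ge0,
\]
which is (D3).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The Helly and weakly systolic cases are Theorem~\ref{t:Helly}. A uniform lattice $G$ in the automorphism group of a locally finite building acts faithfully and geometrically on the chamber graph. By Proposition~\ref{p:building}, Theorem~\ref{t:rational} applies with $\Lambda=G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{BB} J.~Belk and C.~Bleak, \emph{Some undecidability results for asynchronous transducers and the Brin--Thompson group $2V$}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{BBM} J.~Belk, C.~Bleak and F.~Matucci, \emph{Rational embeddings of hyperbolic groups}, J. Comb. Algebra 5 (2021).

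\bibitem{BBMZ} J.~Belk, C.~Bleak, F.~Matucci and M.~C.~B.~Zaremsky, \emph{Hyperbolic groups satisfy the Boone--Higman conjecture}, arXiv:2309.06224.

\bibitem{CCGHO} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai and D.~Osajda, \emph{Helly groups}, Geom. Topol. 29 (2025).

\bibitem{CO} V.~Chepoi and D.~Osajda, \emph{Dismantlability of weakly systolic complexes and applications}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{DDH} P.~Dehornoy, M.~Dyer and C.~Hohlweg, \emph{Garside families in Artin--Tits monoids and low elements in Coxeter groups}, C. R. Math. Acad. Sci. Paris 353 (2015).

\bibitem{DH} M.~Dyer and C.~Hohlweg, \emph{Small roots, low elements, and the weak order in Coxeter groups}, Adv. Math. 301 (2016).

\bibitem{GNS} R.~I.~Grigorchuk, V.~V.~Nekrashevych and V.~I.~Sushchanskii, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. 231 (2000).

\bibitem{HOlarge} J.~Huang and D.~Osajda, \emph{Large-type Artin groups are systolic}, Proc. Lond. Math. Soc. 120 (2020).

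\bibitem{HO} J.~Huang and D.~Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021).

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006).

\bibitem{Osa} D.~Osajda, \emph{A combinatorial non-positive curvature I: weak systolicity}, arXiv:1305.4661.

\bibitem{OPry} D.~Osajda and T.~Prytu\l a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. 12 (2018).

\bibitem{OPrz} D.~Osajda and P.~Przytycki, \emph{Coxeter groups are biautomatic}, arXiv:2206.07804.

\bibitem{OV} D.~Osajda and M.~Valiunas, \emph{Helly groups, coarsely Helly groups, and relative hyperbolicity}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{Cont} \emph{Rational embeddings of continuous automatic groups}, preprint, December 2026, arXiv:2612.37102.

\bibitem{Swi} J.~\'Swi\k{a}tkowski, \emph{Regular path systems and (bi)automatic groups}, Geom. Dedicata 118 (2006).

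\bibitem{TMW} T.~Titz Mite and S.~Witzel, \emph{Non-residually finite $\widetilde C_2$-lattices}, preprint, 2025.

\end{thebibliography}

\end{document}
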